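\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\title[The critical regularity of the noise]{On the critical spatial regularity of the noise\\ in stochastic conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karlsen and Storr{\o}sten proved that stochastic conservation laws with a $C^1$, Lipschitz flux are well posed when the noise coefficient is H\"older continuous in space with exponent above $1/2$. We show that the exponent $1/2$ suffices and that, in two or more dimensions, no smaller exponent does. The counterexample has additive noise, zero initial data, and two function-valued entropy solutions with different laws. For fluxes of class $C^\gamma$, $1\le\gamma\le2$, the critical exponent is $1/(2\gamma)$. For smooth fluxes, continuity of the noise is not enough.
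\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conservation laws with a random source describe transport under forcing that is known only statistically. Their solutions contain shocks and are selected by an entropy condition. The known proofs that this selection is unique require the noise to have some regularity in space. The aim of this paper is to determine how much is needed.

We consider the problem
\begin{equation}\label{eq:scl}
du+\nabla\cdot f(u)\,dt=\int_Z\sigma(x,u,z)\,W(dt,dz)\ \text{ in }\Pi_T=(0,T)\times\R^d,\qquad u(0)=u^0 .
\end{equation}
Here $(Z,\mu)$ is a separable $\sigma$-finite measure space, and $W$ is a Gaussian white noise on $[0,T]\times Z$ relative to a filtration $\{\mathscr F_t\}$. The standing assumptions are
\begin{gather}
f\in C^1(\R;\R^d)\text{ and $f'$ is bounded},\tag{$\mathcal A_f$}\label{Af}\\
|\sigma(x,u,z)-\sigma(x,v,z)|\le M(z)|u-v|,\quad |\sigma(x,u,z)|\le M(z)(1+|u|),\tag{$\mathcal A_\sigma$}\label{As}
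\end{gather}
with $\sigma$ measurable and $M\in L^2(Z)$. Regularity in space is expressed by
\begin{equation}\tag{$\mathcal A_{\sigma,\alpha}$}\label{Asa}
\|\sigma(x,u,\cdot)-\sigma(y,u,\cdot)\|_{L^2(Z)}\le C|x-y|^\alpha(1+|u|),\qquad |x-y|\le1 .
\end{equation}

Kru\v{z}kov's theory \cite{Kr} was extended to additive noise by Kim \cite{Kim}, and to multiplicative noise by Feng and Nualart \cite{FN}, Debussche and Vovelle \cite{DV}, Chen, Ding, and Karlsen \cite{CDK}, and Bauzet, Vallet, and Wittbold \cite{BVW}. In these works the noise is at least Lipschitz continuous in $x$. Karlsen and Storr{\o}sten \cite{KS} introduced an entropy condition with Malliavin differentiable constants and constructed Young measure-valued solutions under \eqref{Af} and \eqref{As} alone. Their main theorem says that there is only one such solution, and that it is a function, if $\sigma$ is H\"older continuous in $x$ with some exponent $\alpha>1/2$. An exponent above $1/2$ is also assumed for porous media equations in \cite{DGG}. In a different direction, uniqueness is known to fail for certain fluxes that depend on $x$ \cite{GM,GSV}. We know of no earlier example with a flux $f(u)$ in which the roughness of the noise produces two function-valued entropy solutions.

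We find the optimal form of the theorem of \cite{KS} for $d\ge2$. For $1\le\gamma<2$, consider the condition
\begin{equation}\tag{$\mathcal A_{f,\gamma}$}\label{Afg}
\begin{gathered}
\text{\eqref{Af} holds, and }\ |s|^{1-\gamma}|f'(u+s)-f'(u)|\ \text{ is bounded}\\
\text{and tends to zero as $s\to0$, for each $u$.}
\end{gathered}
\end{equation}
For $\gamma=1$ this is exactly \eqref{Af}. Our results are the following.
\begin{itemize}
\item In every dimension, \eqref{eq:scl} is well posed under \eqref{Afg}, \eqref{As}, and \eqref{Asa} if $\alpha\ge1/(2\gamma)$ (Theorem~\ref{thm:uniq}).
\item For $d\ge2$ there are a flux satisfying \eqref{Afg} and an additive noise satisfying \eqref{Asa} for \emph{every} $\alpha<1/(2\gamma)$ such that $u^0=0$ has two entropy solutions with different laws (Theorem~\ref{thm:non}).
\end{itemize}
Thus, for $d\ge2$, the theorem of \cite{KS} holds with exponent $\alpha$ if and only if $\alpha\ge1/2$. The two solutions are ordinary functions, and they also satisfy the entropy inequalities in It\^o form. The failure is therefore not caused by admitting Young measures. The construction covers all $\gamma\in[1,\infty]$. It gives non-uniqueness below $1/4$ for a $C^2$ flux, which is again sharp, and non-uniqueness for a $C^\infty$ flux with continuous noise. We do not decide what happens below the critical exponent when $d=1$, at $\alpha=1/4$ for $C^2$ fluxes, or between $1/(2\gamma)$ and $1/4$ when $\gamma>2$.

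Let us describe the counterexample informally. The flux contains a sequence of narrow \emph{notches} $\theta_ng(u/a_n)e_n$, where $g$ vanishes near $0$ and equals $1$ outside $[-2,2]$, and the vectors $e_n$ alternate between the two coordinate directions. The $n$th component of the noise acts in short periodic bursts, each of which adds a sine wave in the direction $e_{n+1}$. Two effects compete. Notch $n+1$ erodes this wave and returns the solution to zero before the next burst. However, the notch acts only where $|u|\le2a_{n+1}$, and noise $n+1$ drives the solution out of that range unless it is eroded in turn. Hence in the chain
\[
\text{noise }n,\quad\text{notch }n+1,\quad\text{noise }n+1,\quad\text{notch }n+2,\quad\dots
\]
each member cancels its predecessor. If the chain is cut after a notch, the solution stays near zero. If it is cut after a noise, the first noise survives. Both truncations converge to the same equation.

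That noise can average out an irregular coefficient is a familiar idea \cite{FGP}. We quantify it with a separately concave function of two values of the solution, in the spirit of Burkholder \cite{Bu}. The uniqueness proof follows \cite{KS}, with an additional cancellation in the flux term of the kind that appears when the kinetic variable is regularized \cite{Pe}.

Section~\ref{sec:ent} recalls the notion of solution. Section~\ref{sec:visc} constructs the coefficients and analyzes the two truncations. Non-uniqueness and uniqueness are proved in Sections~\ref{sec:non} and~\ref{sec:uniq}. Two auxiliary results are placed in Section~\ref{sec:app}.

\section{Entropy solutions}\label{sec:ent}

We use the framework of \cite{KS}, and quote that paper by the numbering of its arXiv version. Fix a positive weight $\phi\in C^1(\R^d)\cap L^1(\R^d)$ with $|\nabla\phi|\le C_\phi\phi$, and let $\|\cdot\|_{p,\phi}$ be the norm of $L^p(\R^d,\phi)$. Initial data belong to $L^2(\Omega,\mathscr F_0,P;L^2(\R^d,\phi))$. Let $\mathscr E$ be the set of convex $S\in C^2(\R)$ with $S\ge0$, $S(0)=0$, and $S''$ compactly supported. Put $Q(u,c)=\int_c^uS'(\xi-c)f'(\xi)\,d\xi$. For $V$ in the Malliavin space $\mathbb D^{1,2}$ of $W$, set
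\begin{align*}
\Ent[S,\varphi,V](u)={}&E\int_{\R^d}S(u^0-V)\varphi(0)\,dx+E\iint_{\Pi_T}S(u-V)\partial_t\varphi+Q(u,V)\cdot\nabla\varphi\,dxdt\\
&+E\iint_{\Pi_T}\int_ZS''(u-V)\,\sigma(x,u,z)\Big(\tfrac12\sigma(x,u,z)-D_{t,z}V\Big)\varphi\,d\mu\,dxdt .
\end{align*}

\begin{definition}
An \emph{entropy solution} is a predictable $u\in L^2([0,T]\times\Omega;L^2(\R^d,\phi))$ such that $\Ent[S,\varphi,V](u)\ge0$ for all $S\in\mathscr E$, $V\in\mathbb D^{1,2}$, and $0\le\varphi\in C_c^\infty([0,T)\times\R^d)$. A \emph{Young measure-valued entropy solution} depends on an extra variable $\lambda\in[0,1]$, is square integrable in all variables, and satisfies the inequality after integration in $\lambda$.
\end{definition}

Let $u^\eps$ solve \eqref{eq:scl} with $\eps\Delta u\,dt$ added to the right side. Under \eqref{Af} and \eqref{As}, the following facts are proved in \cite[Lemmas 2.2 and 4.2, Theorem 4.1 and its proof]{KS}.
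\begin{itemize}
\item[(K1)] The map $V\mapsto\Ent[S,\varphi,V](u)$ is continuous on $\mathbb D^{1,2}$.
\item[(K2)] For smooth cylindrical $V$, $\Ent[S,\varphi,V](u^\eps)\ge-\eps E\iint_{\Pi_T}S(u^\eps-V)\Delta\varphi$.
\item[(K3)] $E\|u^\eps(t)\|_{2,\phi}^2$ is bounded uniformly in $t$ and small $\eps$, and a subsequence of $u^\eps$ generates a Young measure-valued entropy solution.
\end{itemize}

We write $J_r$ for an even, nonnegative mollifier supported in the ball of radius $r$. Define $S_\delta\in\mathscr E$ by $S_\delta''=2J_\delta$ and $S_\delta(0)=S_\delta'(0)=0$, so that $|\xi|-\delta\le S_\delta(\xi)\le|\xi|$. Its entropy flux is denoted by $Q_\delta$. Finally, $\T=\R/\mathbb Z$.

\section{The viscous approximations}\label{sec:visc}

\subsection{The flux and the noise}
Let $d=2$. Fix $\gamma\in[1,\infty]$ and a large integer $n_0$. The constants $C,c>0$ below do not depend on $n_0$, $n$, or the truncation level $N\ge n_0$. With $\gamma_n=\min\{\gamma,n\}$, set
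\begin{gather*}
A_n=2^{-n^6},\quad \eta_n=2^{-n^5},\quad \Lambda_n=2^{n^4},\quad \kappa_n=2^{-n^3},\quad a_n=n^8A_n,\\
\tau_n=A_n/\Lambda_n,\quad \Sigma_n=A_n^2/\tau_n,\quad h_n=\eta_n^{10}\tau_n,\quad \ell_n=\eta_n^{30}\tau_n,\\
L_n=2^{-\lceil\gamma_n(n^6+100n^5)\rceil},\quad \theta_{n+1}=n^4\Lambda_nL_n,\quad T_0=\kappa_{n_0}^{-3}\tau_{n_0}.
\end{gather*}
A burst of noise $n$ has size $A_n$, wavelength $L_n$, and duration $h_n$, and it recurs with period $\tau_n$. Comparing exponents, we find for $n\ge n_0$ that
\begin{equation}\label{eq:par}
\begin{gathered}
\eta_n^7A_n\le a_{n+1}\le\eta_n^5A_n,\qquad \sum_{k>n}\Sigma_k\le\eta_n^5\Sigma_n,\qquad L_n\le\ell_n,\\
\Lambda_{n-1}\le\kappa_n^3\Lambda_n,\qquad \tau_n\le\kappa_n^3\min\{\tau_{n-1},T_0\},\\
\theta_{n+1}\le\eta_n^5\theta_n,\qquad \theta_n\le\eta_n^{80}a_n^{\gamma_{n-1}},\qquad \theta_{n+1}/a_{n+1}\le\theta_n/a_n .
\end{gathered}
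\end{equation}
We use these relations throughout. A quantity is \emph{negligible} at level $n$ if it is at most $C\exp(-cn^8)$. All parameters with index at most $n+3$ have reciprocals bounded by $\exp(Cn^7)$, so multiplication by them preserves negligibility.

Let $g\in C^\infty(\R;[0,1])$ be even, equal to $0$ on $[-1,1]$, equal to $1$ outside $[-2,2]$, and real analytic on $(1,2)$. Let $e_n=(1,0)$ for odd $n$ and $e_n=(0,1)$ for even $n$. Define
\begin{equation}\label{eq:flux}
F^N(\xi)=G(\xi)+\sum_{n_0<n\le N}\theta_n\,g(\xi/a_n)\,e_n,\qquad G(\xi)=\tfrac18\big(e^{-1/\xi^2},e^{-2/\xi^2}\big),
\end{equation}
and $f^N(\xi)=\xi e_1+F^N(\xi)$, $f=f^\infty$. The only purpose of $G$ is to provide compactness, and $G'$ is negligible on $[-a_{n-1},a_{n-1}]$. We have $|(F^N)'|\le1/2$ and, for $n\ge n_0-1$,
\begin{equation}\label{eq:F1}
\Var F^N\le C\theta_{n+1},\qquad |(F^N)'|\le C\theta_{n+1}/a_{n+1}\qquad\text{on }[-a_n,a_n].
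\end{equation}
Here $\Var$ is the total variation. Since the directions alternate, for $n\ge n_0$,
\begin{equation}\label{eq:F2}
F^N\cdot e_{n+1}=\one_{n<N}\,\theta_{n+1}g(\cdot/a_{n+1})+\tilde F,\quad \Var\tilde F\le C\eta_n^{10}\theta_{n+1}\quad\text{on }[-a_{n-1},a_{n-1}].
\end{equation}

Fix $b\in C_c^\infty((1,2))$ with $\int b^2=1$. Let $b_n$ be the $\tau_n$-periodic function equal to $A_nh_n^{-1/2}b(s/h_n)$ on $[0,\tau_n]$. The mean of $b_n^2$ is $\Sigma_n$. Take $Z=\{n\ge n_0\}\times\{1,2\}$ with the counting measure, so that $W$ is a family of independent Brownian motions $W^{n,i}$. With $k_n=2\pi e_{n+1}/L_n$, put
\begin{equation}\label{eq:sigma}
\sigma(x,(n,1))=b_n(x_1)\cos(k_n\cdot x),\qquad \sigma(x,(n,2))=b_n(x_1)\sin(k_n\cdot x).
\end{equation}

We work on $\T^2$ in the frame moving with velocity $e_1$. There the flux $f^N$ becomes $F^N$, and noise $n$ becomes $b_n(t+x_1)\,dB_n$, where
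\[
dB_n(t,x)=\cos(k_n\cdot(x+te_1))\,dW^{n,1}+\sin(k_n\cdot(x+te_1))\,dW^{n,2}.
\]
The fields $B_n$ are independent, and $d[B_n(\cdot,x),B_n(\cdot,y)]=\cos(k_n\cdot(x-y))\,dt$. We call $t+x_1$ the \emph{phase}. Unless another argument is shown, periodic functions of one variable are evaluated at the phase.

Let $\eps=\exp(-N^9)$, which is negligible at every level $n\le N$. Consider
\begin{equation}\label{eq:visc}
dU+\nabla\cdot F(U)\,dt=(\eps\Delta U-\beta U)\,dt+\sum_{k=n}^Nb_k\,dB_k,\qquad U(0)=0 .
\end{equation}
Choose smooth $\tau_n$-periodic functions $\beta_n\ge0$, supported in $[\frac23\tau_n,\frac56\tau_n]+\tau_n\mathbb Z$, with $\int_0^{\tau_n}\beta_n=12$. We need three instances of \eqref{eq:visc}:
\begin{itemize}
\item $u^N$ is the solution for $F=F^{N+1}$, $n=n_0$, $\beta=0$;
\item $v^N$ is the solution for $F=F^{N}$, $n=n_0$, $\beta=0$;
\item $z_n$ is the solution for $F=F^{N+1}$, $\beta=\beta_n$, where $n_0\le n\le N$; also $z_{N+1}=0$.
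\end{itemize}
The noise is smooth, additive, and finite dimensional. After subtracting the stochastic integral, \eqref{eq:visc} is a classical parabolic equation. Its solution is smooth in $x$, and $\|U(t)\|_\infty$ has Gaussian tails by the maximum principle. For a smooth $S(s,\xi)$, periodic in $s$, let $q_S=\int_0^\xi S_\xi F_1'\,d\xi$. It\^o's formula and integration by parts give
\begin{equation}\label{eq:ito}
\frac d{dt}E\int S=E\int S_s+\partial_sq_S+\eps S_{ss}-\beta US_\xi+S_{\xi\xi}\Big(\frac12\sum_{k=n}^Nb_k^2-\eps|\nabla U|^2\Big),
\end{equation}
where $S$ and $q_S$ are evaluated at $(t+x_1,U(t,x))$ and the integrals are over $\T^2$.

\subsection{Truncation after a notch}

\begin{proposition}\label{prop:open}
For all $N$ and $t\le T_0$, $E\int|u^N(t)|\,dx\le CA_{n_0}$.
\end{proposition}

The proof is at the end of this subsection. The damping keeps $z_n$ of size $A_n$. We shall see that it removes very little mass, because notch $n+1$ has already done the work.

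\begin{lemma}\label{lem:exp}
For all $t\geq 0$, $E\int\cosh(z_n(t)/A_n)\,dx\le C$. In particular, the contribution of the set $\{|z_n|>a_n\}$ to $E\int(1+|z_n|^2)\,dx$ is negligible.
\end{lemma}

\begin{proof}
The function $\mathsf a=(2A_n^2)^{-1}\sum_{k=n}^Nb_k^2$ is $\tau_n$-periodic, with integral at most $1$ over a period. Hence there is $c_0\in(0,\frac12]$ such that
\[
\omega'/\omega=c_0\beta_n-2\mathsf a-4/\tau_n,\qquad\omega(0)=1,
\]
defines a $\tau_n$-periodic function with $e^{-6}\le\omega\le e^6$. Apply \eqref{eq:ito} to $S=\omega(s)\cosh(\xi/A_n)$. We have $|F'|\le\frac12$ and $y\sinh y\ge\cosh y-1$. Thus the right side is at most
\[
E\int\Big(\omega'+\tfrac12|\omega'|+\eps|\omega''|+(\mathsf a-\beta_n)\omega\Big)\cosh(z_n/A_n)+\int\beta_n\omega .
\]
The definition of $\omega$ gives $\omega'+\frac12|\omega'|+(\mathsf a-\beta_n)\omega\le-2\omega/\tau_n$, and $\eps|\omega''|\le\omega/\tau_n$. So $Y=E\int S$ satisfies $Y'\le(C-Y)/\tau_n$. The last claim follows from $a_n/A_n=n^8$.
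\end{proof}

\begin{lemma}\label{lem:cycle}
Let $r_n(t)=E\int_0^t\int\beta_n|z_n|\,dxdt'$. For $n_0\le n\le N$,
\[
r_n(t)\le r_{n+1}(t+\tau_n)+C(t/\tau_n+2)\,\eta_nA_n .
\]
\end{lemma}

\begin{proof}
Write $u=z_n$, $z=z_{n+1}$, $\theta=\theta_{n+1}$, $a=a_{n+1}$, $y=x\cdot e_{n+1}$, and drop the index $n$ from $A,\eta,\tau,h,\ell,L$. Put $\delta=\eta^2A\ge2a$. In this proof $Q_\delta$ is formed with the flux $F=F^{N+1}$. Fix $s\in[0,1)$ and let $w(x)=J_\ell(x_1-s)$. For an integer $j$, consider the times
\[
t_0=j\tau-s,\qquad t_1=t_0+3h,\qquad t_2=t_0+\tau .
\]
Within $[t_0,t_2]$ and on the support of $w$, the function $b_n$ vanishes for $t\ge t_1$, and $\beta_n$ vanishes for $t\le t_0+\tau/2$. We claim that
\begin{equation}\label{eq:cycle}
E\int|u(t_2)|w+E\int_{t_0}^{t_2}\!\!\int\beta_n|u|w\le E\int|u(t_0)|w+E\int_{t_0}^{t_2}\!\!\int\beta_{n+1}|z|w+C\eta A .
\end{equation}
Summing over $j$ and integrating in $s$ then proves the lemma.

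Three errors recur in the proof. First, the noises $k>n$ have total variance at most $\eta^5A^2$ on $[t_0,t_2]$. Their It\^o correction for $S_\delta$ is therefore at most $C\eta^3A$. Second, an entropy flux between values in $[-a_n,a_n]$ is bounded by $C\theta$, by \eqref{eq:F1}. Against $\nabla w$ it contributes at most $C\tau\theta/\ell\le\eta^2A$. Third, the viscous terms without a favorable sign are negligible. By Lemma~\ref{lem:exp}, so are the contributions of $\{|u|>a_n\}$ and $\{|z|>a\}$.

\emph{Step 1 (the burst).}
Let $p(t,x)=\int_{t_0}^tb_n(t'+s)\,dB_n(t',x)$. This is a sine wave in $y$ of period $L$. Its amplitude $\mathcal A(t)$ is the modulus of a centered planar Gaussian whose coordinates have variance at most $A^2$. Apply It\^o's formula to $\int S_\delta(u-p)w$ on $[t_0,t_1]$, using
\[
S_\delta'(u-p)\nabla\cdot F(u)=\nabla\cdot\big(Q_\delta(u,p)\big)-(\partial_2Q_\delta)(u,p)\cdot\nabla p,\qquad |\partial_2Q_\delta(u,p)|\le\sup_{|\xi-p|\le\delta}|F'(\xi)| .
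\]
The event $\mathcal A(t)>a_n/2$ is negligible. By \eqref{eq:F1}, the term with $\nabla p$ contributes at most
\[
Ch\,\frac\theta a\,\frac AL=Cn^4\eta^{10}\frac{A^2}{a}\le\eta^2A .
\]
The mismatch $b_n(t+x_1)-b_n(t+s)$ produces variance at most $CA^2(\ell/h)^2=C\eta^{40}A^2$. Hence
\begin{equation}\label{eq:burst}
E\int|u(t_1)-p(t_1)|w\le E\int|u(t_0)|w+C\eta^2A .
\end{equation}

\emph{Step 2 (a reference profile).}
Write $p(t_1)=\mathcal A\sin(2\pi(y-y_0)/L)$. For $\lambda\in\T$ define
\begin{gather*}
c(\lambda)=\min\{\mathcal A,n^4A\}\sin\frac{2\pi(\lambda-y_0)}L+2\delta\sign\sin\frac{2\pi(\lambda-y_0)}L,\\
t^*(\lambda)=t_1+\frac1\theta\int_{y_0}^\lambda c .
\end{gather*}
These functions are $L$-periodic, $\mathscr F_{t_1}$-measurable, and independent of $z$. We have $2\delta\le|c|\le a_n$ a.e.\ and $E\|c-p(t_1)\|_\infty\le3\delta$. Since $\theta\tau=n^4AL$, also $t_1\le t^*<t_0+\tau/2$. The value $c(\lambda)$ should be thought of as being erased at time $t^*(\lambda)$.

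With $r=\eta^2L$ and $K(x,\lambda)=J_r(y-\lambda)w(x)$, set
\[
\mathcal E(t)=\iint\Big(\one_{t<t^*(\lambda)}S_\delta(u-c(\lambda))+\one_{t\ge t^*(\lambda)}|u-z|\Big)K\,dx\,d\lambda .
\]
Since $|\nabla p(t_1)|\le2\pi\mathcal A/L$ and $E\int|z|w\le2a$,
\begin{equation}\label{eq:ends}
E\mathcal E(t_1)\le E\int|u(t_1)-p(t_1)|w+C\eta^2A,\qquad E\mathcal E(t_2)\ge E\int|u(t_2)|w-2a .
\end{equation}

\emph{Step 3 (erosion).}
For each $\lambda$ we use It\^o's formula for $S_\delta(u-c(\lambda))$ up to the stopping time $t^*(\lambda)$. After $t_1$, the processes $u$ and $z$ have the same noise on the support of $w$. So after $t^*(\lambda)$ we can use Kato's inequality
\begin{align*}
\partial_t|u-z|+\nabla\cdot\big[\sign(u-z)(F(u)-F(z))\big]\le{}&\eps\Delta|u-z|-\beta_n|u|\\
&+(2\beta_n+\beta_{n+1})|z| .
\end{align*}
The damping terms give the two time integrals in \eqref{eq:cycle}, with an error $Ca$. Apart from the recurring errors, two contributions remain: the flux against $\nabla J_r$, and the jump of the integrand at $t^*(\lambda)$.

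Write $g=g(u/a)$. The derivative of the notch is supported in $[-2a,2a]$, where $S_\delta'(\cdot-c)=-\sign c$. Also $g(z/a)=0$ when $|z|\le a$. Hence, by \eqref{eq:F2} and outside the negligible sets, the $e_{n+1}$-component of the entropy flux is $\theta Y+O(\eta^{10}\theta)$, with
\[
Y(\lambda)=\begin{cases}(1-g)\sign c(\lambda),&t<t^*(\lambda),\\ g\sign u,&t\ge t^*(\lambda).\end{cases}
\]
The remainder contributes at most $C\tau\eta^{10}\theta/r\le\eta^2A$. For fixed $(t,x)$, the function $Y$ is piecewise constant, and
\[
\int Y(\lambda)J_r'(y-\lambda)\,d\lambda=\int J_r(y-\lambda)\,dY(\lambda).
\]
Where $c$ changes from positive to negative, the jump of $Y$ is $-2(1-g)\le0$ or zero. Where $c$ changes from negative to positive, $t^*=t_1$ and there is no jump. At each point with $t^*(\lambda)=t$, the jump is $1-g-g\sign(uc)$. We integrate in time and substitute $t=t^*(\lambda)$, so that $\theta\,dt=|c|\,d\lambda$.

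The jump of the integrand of $\mathcal E$ is at most $|u|-|u-c|+|z|+\delta$. The two contributions together are thus bounded by
\[
\iint\Big(|c|\big(1-g-g\sign(uc)\big)+|u|-|u-c|+|z|+\delta\Big)\Big|_{t=t^*(\lambda)}K\,dx\,d\lambda .
\]
Consider the sum of the first three terms in the integrand. If $|u|\le2a$, it is at most $|c|+2a-(|c|-2a)=4a$. If $|u|>2a$, then $g=1$, and it equals $|u|-|u-c|-|c|\sign(uc)\le0$. Since $t^*$ is independent of $z$, Lemma~\ref{lem:exp} bounds the expectation of the term $|z|$ by $2a$. The total is at most $C\delta$. Together with \eqref{eq:burst} and \eqref{eq:ends}, this proves \eqref{eq:cycle}.

For the period containing $t=0$ we start at time $0$, where $u=z=0$. If $0<t_1$ the proof is unchanged. Otherwise Kato's inequality alone suffices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
We have $r_{N+1}=0$ and $\sum_{n\geq n_0}\tau_n\le T_0$. Iterating Lemma~\ref{lem:cycle},
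\[
r_{n_0}(T_0)\le CT_0\sum_{n\ge n_0}\eta_n\Lambda_n\le C\kappa_{n_0}^{-3}\eta_{n_0}A_{n_0}\le A_{n_0}.
\]
Kato's inequality gives $E\int|u^N(t)-z_{n_0}(t)|\le r_{n_0}(t)$. Now apply Lemma~\ref{lem:exp}.
\end{proof}

\subsection{Truncation after a noise}
Let $v=v^N$ and $F=F^N$. Denote by $\av{\cdot}$ the average over $\Omega\times(0,T_0)\times\T^2$. For a function of the phase, this is its integral over $\T$.

\begin{proposition}\label{prop:closed}
For all $N$, $\av{\one_{|v|\le2a_{n_0}}}\le2^{-n_0}$.
\end{proposition}

We measure the occupation of each notch away from the coarser bursts. Let
\[
\mathcal B_k=[0,3h_k]+\tau_k\mathbb Z,\qquad \G_n=\T\setminus\bigcup_{n_0\le k<n}\mathcal B_k,\qquad P_n=\av{\one_{\G_n}\one_{|v|\le2a_n}}
\]
for $n_0\le n\le N$. Put $P_{n_0-1}=1$ and $P_{N+1}=0$. The proposition will follow from a relation between three consecutive $P_n$.

Fix $n\in[n_0,N]$ and drop it from the notation; in particular, now $a=a_n$. Set
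\[
R=A/\kappa,\qquad \varsigma=b_n^2/\Sigma,\qquad \mathfrak m=\eps|\nabla v|^2,\qquad I(\rho)=\av{\one_\G\,\varsigma\,\one_{|v|\le\rho}}\le1 .
\]
Note that $3R\le\kappa^2A_{n-1}$. Let $\mathcal Y$ be the set of phases within $3\ell$ of an endpoint of some $\mathcal B_k$, $n_0\le k<n$. There are at most $4/\tau_{n-1}$ such endpoints, and $\varsigma\le C\eta^{-10}$. Therefore
\begin{equation}\label{eq:layer}
\int_{\mathcal Y}(1+\varsigma)\le C\eta^{20}.
\end{equation}
Choose a smooth $\zeta:\T\to[0,1]$ that vanishes within $2\ell$ of $\T\setminus\G$ and equals $1$ on $\G\setminus\mathcal Y$, with $\int|\zeta'|\le C/\tau_{n-1}$ and $|\zeta^{(j)}|\le C\ell^{-j}$ for $j=1,2$. Fix also a smooth $\chi$ with $\one_{[-2,2]}\le\chi\le\one_{[-3,3]}$.

\begin{lemma}[Dissipation]\label{lem:diss}
For $a\le\rho\le3R$, $\ \av{\one_\G\one_{|v|\le\rho}\mathfrak m}\le C\Sigma\,(I(2\rho)+\kappa^2)$.
\end{lemma}

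\begin{proof}
For $n_0\le k<n$ let $\zeta_k$ be a smooth cutoff supported in $\mathcal B_k$, with monotone transitions of length $\ell$ at the endpoints. Put $\varrho=\rho+\sum_{n_0\le k<n}A_k\zeta_k$. Take a smooth even $\mathsf S$ with $\mathsf S(0)=0$ and $\one_{[-1,1]}\le\mathsf S''\le\one_{[-2,2]}$. Apply \eqref{eq:ito} to $S=\varrho(s)\mathsf S(\xi/\varrho(s))\ge0$.

We have $|S_s|+|\partial_sq_S|\le C|\varrho'|$ and $\int|\varrho'|\le C\Lambda_{n-1}$, while $\eps S_{ss}$ is negligible. As $v(0)=0$ and $\varrho=\rho$ on $\G$,
\[
\frac1\rho\av{\one_\G\one_{|v|\le\rho}\mathfrak m}\le C\Lambda_{n-1}+\av{\frac{\one_{|v|\le2\varrho}}\varrho\sum_kb_k^2}.
\]
A noise $k<n$ contributes at most $\Sigma_k/A_k=\Lambda_k$, and the noises $k>n$ contribute at most $\eta^5\Sigma/\rho$. Noise $n$ contributes $\Sigma I(2\rho)/\rho$ on $\G$, at most $C\eta^{20}\Sigma/\rho$ on $\mathcal Y$, and at most $\Sigma/A_{n-1}$ elsewhere. Multiply by $\rho$, and use $R\Lambda_{n-1}\le\kappa^2\Sigma$ and $R\le\kappa^2A_{n-1}$.
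\end{proof}

The next lemma compares the occupation during the bursts with the occupation at all times.

\begin{lemma}[Sampling]\label{lem:samp}
$P_n\le CI(6a)+C\kappa^2$ and $\av{\zeta\varsigma\,\chi(v/R)}\le P_{n-1}+C\kappa^2$.
\end{lemma}

\begin{proof}
Let $\omega$ be a $\tau$-periodic primitive of $\varsigma-1$ with $|\omega|\le\tau$. For $a\le\rho\le R$, apply \eqref{eq:ito} to $S=\zeta\omega\chi(\xi/\rho)$ and average over $(0,T_0)$. The boundary terms and the term containing $\zeta'\omega$ are bounded by $C\tau(1/T_0+1/\tau_{n-1})\le C\kappa^3$. By \eqref{eq:F1} at level $n-1$, the term $\partial_sq_S$ contributes at most $C\theta_n/a\le\kappa^2$. The term $\eps S_{ss}$ is negligible.

Finally, $|S_{\xi\xi}|\le C\tau\rho^{-2}\one_\G\one_{|\xi|\le3\rho}$, the noises $k<n$ vanish on $\G$, and $\tau\Sigma=A^2$. So Lemma~\ref{lem:diss} gives
\[
\big|\av{\zeta(\varsigma-1)\chi(v/\rho)}\big|\le C(A/\rho)^2I(6\rho)+C\kappa^2 .
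\]
For the first claim take $\rho=a$ and use \eqref{eq:layer}. For the second take $\rho=R$, and use $\G_n\subset\G_{n-1}$ if $n>n_0$.
\end{proof}

\begin{lemma}[Two-point estimate]\label{lem:rec}
For $n_0\le n\le N$,
\[
P_n^2\le Cn^{27}(P_{n-1}+\kappa_n)(P_{n+1}+\kappa_n).
\]
\end{lemma}

\begin{proof}
Let $\nu=n^{-3}$, $X=\nu^3L$, and $D=\nu^{-2}/(aR)$. Since $(R/a)^\nu\le2$, Lemma~\ref{lem:Phi} in the appendix provides a function $\Phi$ with properties (i)--(iv) listed there. For $x^0\in\T^2$ let
\begin{gather*}
w(x)=J_\ell\big((x-x^0)\cdot e_n\big)\,J_X\big((x-x^0)\cdot e_{n+1}\big),\qquad p=\int\one_{|v|\le6a}w,\qquad q=\int\chi(v/R)w,\\
H=\iint\Phi\big(v(t,x),v(t,y)\big)w(x)w(y)\,dxdy .
\end{gather*}
By (i), $\frac12q^2\le H\le\frac32q^2$. Next to $p$, $q$, and $H$, the functions $\zeta$ and $\varsigma$ are evaluated at $t+x_1^0$, and $\av{\cdot}$ averages over $x^0$. We only consider times with $\zeta\ne0$. At those times all phases on the support of $w$ lie in $\G$, so the noises $k<n$ are absent.

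\emph{Step 1 (It\^o's formula for $H$).} We claim that
\begin{equation}\label{eq:dH}
dH\ge\Big(c\,\frac{\nu^2\Sigma}{aR}\,\varsigma p^2-Cq(\mathcal T_1+\mathcal T_2+\mathcal T_3)\Big)dt+d\mathcal M,\qquad d[\mathcal M]\le Cq^3\mathcal T_4\,dt,
\end{equation}
where $\mathcal M$ is a martingale and
\begin{align*}
\mathcal T_1&=\frac{\Sigma\varsigma}{R^2}+D\eta^{10}\Sigma+D\int\sum_{k>n}b_k^2w,\qquad
\mathcal T_2=\frac1{R^2}\int\one_{|v|\le3R}\mathfrak mw+\eps\|\Delta w\|_{L^1},\\
\mathcal T_3&=\frac{\theta_n}{R\ell}+\frac{\theta_{n+1}}R\int\big(\one_{n<N}\one_{|v|\le2a_{n+1}}+\eta^4\big)|e_{n+1}\cdot\nabla w|,\qquad
\mathcal T_4=\frac1{R^2}\int\sum_{k\ge n}b_k^2w .
\end{align*}

Consider the noise. The It\^o correction of noise $k$ is the integral against $w(x)w(y)$ of
\[
\tfrac12b_k(t+x_1)^2\partial_1^2\Phi+\tfrac12b_k(t+y_1)^2\partial_2^2\Phi+b_k(t+x_1)b_k(t+y_1)\cos(k_k\cdot(x-y))\,\partial_1\partial_2\Phi .
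\]
For $k>n$ we use (ii) and the Cauchy--Schwarz inequality. For $k=n$ we freeze $b_n$ at $t+x_1^0$. This changes the coefficients by at most $C\ell\|b_n\|_\infty\|b_n'\|_\infty\le C\eta^{10}\Sigma$. Since $|k_n\cdot(x-y)|\le4\pi\nu^3$ on the support, (iv) then yields the main term and the rest of $\mathcal T_1$. The bound on $[\mathcal M]$ follows from (i) and the Cauchy--Schwarz inequality.

Consider the viscosity. Its contribution is
\[
2\eps\iint\Phi\,\Delta w(x)\,w(y)-2\iint\partial_1^2\Phi\;\mathfrak m(x)\,w(x)w(y),
\]
and (i) and (iii) give $\mathcal T_2$.

Consider the flux. Its contribution is $2\iint\mathcal Q(v(x),v(y))\cdot\nabla w(x)\,w(y)$, where
\[
\mathcal Q(\xi_1,\xi_2)=\int_{-\infty}^{\xi_1}\partial_1\Phi(\xi,\xi_2)F'(\xi)\,d\xi .
\]
By (i) and \eqref{eq:F1} at level $n-1$, $|\mathcal Q\cdot e_n|\le C\theta_nR^{-1}\chi(\xi_2/R)$. For the other component we use \eqref{eq:F2}. In the integral against the notch we replace $\partial_1\Phi(\xi,\xi_2)$ by $\partial_1\Phi(0,\xi_2)$. By (ii), the error in this factor is at most $CDa_{n+1}\chi(\xi_2/R)\le\eta^4R^{-1}\chi(\xi_2/R)$. What remains is
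\[
\theta_{n+1}\,\partial_1\Phi(0,\xi_2)\big(g(\xi_1/a_{n+1})-1\big),
\]
which vanishes for $|\xi_1|>2a_{n+1}$. This gives $\mathcal T_3$ and proves \eqref{eq:dH}.

\emph{Step 2 (normalization).}
Let $\Gamma=(H+\kappa^4)^{1/2}$. Then $\Gamma\le2$, and $\Gamma$ is comparable to $q+\kappa^2$. Moreover,
\[
d\Gamma=\frac{dH}{2\Gamma}-\frac{d[\mathcal M]}{8\Gamma^3}.
\]
Multiply by $\zeta$, integrate by parts in time, and average. By \eqref{eq:dH},
\[
\frac{\nu^2\Sigma}{aR}\av{\frac{\zeta\varsigma p^2}{q+\kappa^2}}\le\frac C{T_0}+\frac C{\tau_{n-1}}+C\sum_{i=1}^4\av{\zeta\mathcal T_i}.
\]
Lemma~\ref{lem:diss} gives $\av{\zeta\mathcal T_2}\le C\Sigma/R^2$. Also $\av{\zeta(\mathcal T_1+\mathcal T_4)}\le C\Sigma/R^2+CD\eta^5\Sigma$. Since $\G_n\setminus\G_{n+1}$ has measure at most $3\eta^{10}$,
\[
\av{\zeta\mathcal T_3}\le\frac{\theta_n}{R\ell}+\frac{C\theta_{n+1}}{RX}(P_{n+1}+\eta^4).
\]
Now multiply by $aR/(\nu^2\Sigma)$ and use
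\[
\frac{aR}\Sigma\Big(\frac1{T_0}+\frac1{\tau_{n-1}}\Big)\le2n^8\kappa^2,\quad \frac aR=n^8\kappa,\quad \frac{a\theta_n}{\Sigma\ell}\le\eta,\quad \frac{a\theta_{n+1}}{\Sigma X}=n^{21}.
\]
We obtain
\begin{equation}\label{eq:pq}
\av{\frac{\zeta\varsigma p^2}{q+\kappa^2}}\le Cn^{27}(P_{n+1}+\kappa).
\end{equation}

\emph{Step 3 (conclusion).}
Convolution with $w$ changes $\zeta\varsigma$ by at most $\ell\int|(\zeta\varsigma)'|\le C\eta^{20}$ in $L^1$. So Lemma~\ref{lem:samp} and \eqref{eq:layer} give
\[
P_n\le C\av{\zeta\varsigma p}+C\kappa^2,\qquad \av{\zeta\varsigma(q+\kappa^2)}\le P_{n-1}+C\kappa^2 .
\]
The lemma follows from \eqref{eq:pq} by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $\Theta_n=2^{(n_0-1)^{5/2}-n^{5/2}}$. For $n\ge n_0$,
\[
\kappa_n\le\Theta_{n+1}\le\Theta_{n-1},\qquad \Theta_{n-1}\Theta_{n+1}\le2^{-3\sqrt n}\,\Theta_n^2 .
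\]
Let $\lambda$ be the maximum of $P_n/\Theta_n$ over $n_0-1\le n\le N+1$. If $\lambda>1$, it is attained at some $n\in[n_0,N]$. Lemma~\ref{lem:rec} then gives
\[
\lambda^2\Theta_n^2\le4Cn^{27}2^{-3\sqrt n}\lambda^2\Theta_n^2 ,
\]
which is false when $n_0$ is large. Hence $P_{n_0}\le\Theta_{n_0}\le2^{-n_0}$. Since $\G_{n_0}=\T$, this is the assertion.
\end{proof}

\section{Non-uniqueness of entropy solutions}\label{sec:non}

\begin{theorem}\label{thm:non}
Let $d\ge2$, $T>0$, and $\gamma\in[1,\infty]$. There exist a flux $f$, a countable set $Z$, a coefficient $\sigma=\sigma(x,z)$ that is periodic in $x$ and independent of $u$, and a stochastic basis carrying a white noise $W$, with the following properties.
\begin{itemize}
\item[(i)] The flux belongs to $C^\gamma(\R;\R^d)$ and satisfies \eqref{Af}. If $\gamma<2$, it satisfies \eqref{Afg}.
\item[(ii)] Condition \eqref{As} holds, and $x\mapsto\sigma(x,\cdot)\in L^2(Z)$ is uniformly continuous. If $\gamma<\infty$ and $0<\alpha<1/(2\gamma)$, there is $M_\alpha\in L^2(Z)$ with
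\[
|\sigma(x,z)-\sigma(y,z)|\le M_\alpha(z)|x-y|^\alpha .
\]
\item[(iii)] Problem \eqref{eq:scl} with $u^0=0$ has two entropy solutions with different laws.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to treat $d=2$, since we can add variables on which nothing depends. Take $f$ and $\sigma$ from \eqref{eq:flux} and \eqref{eq:sigma}, with $n_0$ so large that $T_0\le T$.

\emph{Step 1 (the coefficients).}
By \eqref{eq:par}, the series $\sum\theta_na_n^{-j}$ converges for every finite $j\le\gamma$. So the series of notches converges in $C^j$, and its partial sums are smooth with bounded derivatives. This proves (i). Next, $\|b_n\|_\infty=A_n^{1/2+o(1)}$ is square summable. The $\alpha$-H\"older seminorm of $\sigma(\cdot,(n,i))$ is at most $C\|b_n\|_\infty L_n^{-\alpha}$, which equals $A_n^{1/2-\alpha\gamma+o(1)}$ if $\gamma<\infty$. This proves (ii).

We also need that $\lambda\cdot f$ is not affine on any interval when $\lambda\in\R^2\setminus\{0\}$. Suppose it is. By symmetry and after shrinking the interval, we may assume that it lies in $(0,\infty)$, either inside one interval $(a_n,2a_n)$, $n>n_0$, or outside all of them. In the first case $\lambda\cdot e_n=0$. Otherwise $g$ would agree on $(1,2)$ with a function analytic on $(0,\infty)$, which is impossible because $g$ is flat at $1$ and not constant. So in both cases $\lambda\cdot G$ is affine on an interval, hence on $(0,\infty)$. It is bounded and tends to $0$ at the origin, so it vanishes. This forces $\lambda=0$.

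\emph{Step 2 (tightness).}
Return to the original frame, keeping the names $u^N$ and $v^N$. Let $U$ be either of them. It solves the viscous version of \eqref{eq:scl} with a flux $\tilde f\in\{f^N,f^{N+1}\}$ and with the noise $\sigma^N$ obtained by truncating $\sigma$ at level $N$. It\^o's formula gives
\begin{equation}\label{eq:energy}
\sup_{t\le T}E\|U(t)\|_{L^2(\T^2)}^2+\eps E\int_0^T\|\nabla U\|_{L^2(\T^2)}^2\,dt\le C_T .
\end{equation}
Let $O=(0,T)\times\T^2$. For $S'\in C_c^\infty(\R)$ let $Q=\int_0^\xi S'f'$ and $\tilde Q=\int_0^\xi S'\tilde f'$. Then
\begin{align*}
\partial_tS(U)+\nabla\cdot Q(U)={}&\nabla\cdot\big((Q-\tilde Q)(U)+\eps S'(U)\nabla U\big)\\
&+S''(U)\big(\tfrac12\|\sigma^N\|_{L^2(Z)}^2-\eps|\nabla U|^2\big)+\partial_t\mathcal M,
\end{align*}
where $\mathcal M(t,x)=\int_0^t\int_ZS'(U)\sigma^N\,W(dt',dz)$.

The first term on the right tends to zero in $L^2(\Omega;H^{-1}(O))$. The second is bounded in $L^1(\Omega\times O)$, and $L^1(O)$ embeds compactly in $W^{-1,6/5}(O)$. Since $E\|\mathcal M(t)-\mathcal M(s)\|^2_{L^2}\le C|t-s|$, the process $\mathcal M$ is bounded in $L^2(\Omega;H^{1/4}(0,T;L^2))$. The operator $\partial_t$ is compact from $H^{1/4}(0,T;L^2)$ into $H^{-1}(O)$. Hence the laws of the left side are tight in $W^{-1,6/5}(O)$.

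Take a countable family of $S$ whose derivatives are dense in $L^1(\R)$. Given $\delta>0$, we can choose compact sets $K_S\subset W^{-1,6/5}(O)$ and a number $C_\delta$ such that, for each $N$ and with probability at least $1-\delta$, $U$ belongs to
\[
\{V:\ \|V\|_{L^2(O)}\le C_\delta,\ \ \partial_tS(V)+\nabla\cdot Q(V)\in K_S\text{ for all $S$ in the family}\}.
\]
By Step 1 and Lemma~\ref{lem:comp}, this set is precompact in $L^1(O)$. So the laws of $(u^N,v^N,W)$ are tight in $L^1(O)^2\times C([0,T])^Z$.

\emph{Step 3 (the limit).}
By Skorokhod's theorem, copies of these triples converge almost surely along a subsequence to some $(u,v,W)$. Let $\mathscr F_t$ be the usual augmentation of the filtration generated by the restrictions of $u,v,W$ to $(0,t)$. The independence of the future increments of the noise from these restrictions passes to the limit. So $W$ is a white noise for $\{\mathscr F_t\}$. The functions $u$ and $v$ have predictable versions, obtained from backward time averages. By \eqref{eq:energy}, their periodic extensions belong to $L^2([0,T]\times\Omega;L^2(\R^2,\phi))$.

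Let $V$ be a $C_c^\infty$ function of finitely many increments of the $W^{n,i}$. Then $V$ and $DV$ are bounded continuous functions of the path of $W$. Apply (K2) to the approximations. The integrands are continuous in $(U,W)$ and bounded by $C(1+|U|)$. Moreover, $\tilde f'\to f'$ uniformly, and $\sigma^N\to\sigma$ in $L^2(Z)$ uniformly in $x$. By \eqref{eq:energy} we may pass to the limit, and we get $\Ent[S,\varphi,V]\ge0$ for $u$ and for $v$. Such $V$ are dense in $\mathbb D^{1,2}$, so $u$ and $v$ are entropy solutions by (K1).

Finally, Propositions~\ref{prop:open} and~\ref{prop:closed} are unaffected by the change of frame. With $a=a_{n_0}$ they give, in the limit,
\[
\av{\one_{|u|>a}}\le Cn_0^{-8},\qquad \av{\one_{|v|<2a}}\le2^{-n_0}.
\]
For large $n_0$ the laws of $u$ and $v$ therefore differ.
\end{proof}

\begin{remark}
The filtration may be larger than the one generated by $W$, as the framework of \cite{KS} allows. Both solutions also satisfy the weak formulation and the pathwise entropy inequalities in It\^o form. Indeed, these hold for the approximations up to viscous terms that vanish in the limit. The stochastic integrals converge in probability, because the integrands converge in probability in $L^2(0,T;L^2(Z))$ and the Brownian motions converge uniformly \cite[Lemma~2.1]{DGT}.
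\end{remark}

\section{Uniqueness of entropy solutions}\label{sec:uniq}

\begin{theorem}\label{thm:uniq}
Let $d\ge1$ and $1\le\gamma<2$. Assume \eqref{Afg}, \eqref{As}, and \eqref{Asa} with $\alpha=1/(2\gamma)$. For each $u^0\in L^2(\Omega,\mathscr F_0,P;L^2(\R^d,\phi))$, problem \eqref{eq:scl} has exactly one entropy solution, and every Young measure-valued entropy solution coincides with it. Two solutions satisfy, for a.e.\ $t$,
\[
E\|u(t)-v(t)\|_{1,\phi}\le e^{C_\phi\|f'\|_\infty t}\,E\|u^0-v^0\|_{1,\phi}.
\]
\end{theorem}

A flux with $f'$ and $f''$ bounded satisfies \eqref{Afg} for every $\gamma<2$. For such a flux any $\alpha>1/4$ suffices.

The proof follows two lemmas. Let $u=u(t,x,\lambda)$ be a solution given by (K3), and let $v=v(t,y,\lambda')$ be any Young measure-valued entropy solution with data $v^0$. For $0\le\psi\in C_c^\infty(\R^d)$ set
\[
\varphi(x,y)=2^{-d}\psi\Big(\frac{x+y}2\Big)J_r\Big(\frac{x-y}2\Big).
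\]
Below, $\int$ without limits means integration in $(x,y,\lambda,\lambda')$.

\begin{lemma}\label{lem:doub}
Assume \eqref{Af} and \eqref{As}. For $\delta,r\in(0,\frac12)$ and a.e.\ $t_0$,
\[
E\int S_\delta(u-v)(t_0)\varphi\le E\int S_\delta(u^0-v^0)\varphi+\mathcal F+C\delta+\frac C\delta\,\mathcal N,
\]
where $C$ does not depend on $\delta$ or $r$, and
\begin{align*}
\mathcal F&=E\int_0^{t_0}\!\!\int Q_\delta(u,v)\cdot\nabla_x\varphi+Q_\delta(v,u)\cdot\nabla_y\varphi,\\
\mathcal N&=\sup_\eps E\int_0^T\!\!\int\big\|\sigma(x,u^\eps(t,x),\cdot)-\sigma(y,u^\eps(t,x),\cdot)\big\|_{L^2(Z)}^2\varphi .
\end{align*}
\end{lemma}

\begin{proof}
This is the part of the argument of \cite{KS} that needs no regularity in $x$. Lemma~5.4 there gives $L\ge R+F+\mathcal T_1+\mathcal T_2+\mathcal T_3$, in the notation of that paper. Keep $\delta$ and $r$ fixed, and remove the doubling in time, the viscosity, and the time cutoff, in this order. By Limits 1, 2, 5, and 6 of \cite{KS}, $L$ and $R$ tend to the terms at times $0$ and $t_0$, while $\mathcal T_2$ and $\mathcal T_3$ tend to zero. Since $Q_\delta$ is Lipschitz, $F\to-\mathcal F$, exactly as for the term $F_1$ in Limit 3. The integrand of $\mathcal T_1$ is the test function times
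\[
-\tfrac12S_\delta''(v-u^\eps)\|\sigma(y,v,\cdot)-\sigma(x,u^\eps,\cdot)\|_{L^2(Z)}^2 .
\]
As $S_\delta''\le C\delta^{-1}\one_{[-\delta,\delta]}$, condition \eqref{As} gives $|\mathcal T_1|\le C\delta+C\mathcal N/\delta$.
\end{proof}

In \cite{KS} the antisymmetric part of $Q_\delta$ causes an error of order $\delta/r$. Its leading part is in fact a function of $u$ minus a function of $v$, and such terms are harmless.

\begin{lemma}\label{lem:canc}
Let $\omega_\delta(u)=\sup_{|s|\le\delta}|f'(u+s)-f'(u)|$. There is $c_\delta\in[0,\delta]$ such that, for all $u,v\in\R$,
\[
\big|Q_\delta(u,v)-Q_\delta(v,u)-c_\delta(f'(u)-f'(v))\big|\le2\delta\big(\omega_\delta(u)+\omega_\delta(v)\big).
\]
\end{lemma}

\begin{proof}
By antisymmetry assume $u>v$. On $[0,\infty)$ the function $k=1-S_\delta'$ takes values in $[0,1]$ and vanishes beyond $\delta$. Put $c_\delta=\int_0^\delta k$. Since $S_\delta'$ is odd,
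\[
Q_\delta(u,v)-Q_\delta(v,u)=\int_0^{u-v}k(s)\big(f'(u-s)-f'(v+s)\big)\,ds .
\]
Replacing the bracket by $f'(u)-f'(v)$ costs at most $\delta(\omega_\delta(u)+\omega_\delta(v))$. Extending the integral to $(0,\delta)$ matters only if $u-v<\delta$, and then costs at most $\delta\omega_\delta(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Let $\varphi_\pm=(\nabla_x\pm\nabla_y)\varphi$. The integrand of $\mathcal F$ equals
\[
\tfrac12\big(Q_\delta(u,v)+Q_\delta(v,u)\big)\cdot\varphi_++\tfrac12\big(Q_\delta(u,v)-Q_\delta(v,u)\big)\cdot\varphi_- .
\]
Here $\varphi_+$ is $\varphi$ with $\psi$ replaced by $\nabla\psi$. The coefficient of $\varphi_+$ is $\sign(u-v)(f(u)-f(v))+O(\delta)$.

For the second term we use Lemma~\ref{lem:canc}. We have $\int\varphi_-\,dy=\int\varphi_+\,dy$ and $\int\varphi_-\,dx=-\int\varphi_+\,dx$. So the terms $c_\delta f'(u)$ and $c_\delta f'(v)$ contribute $O(\delta)$. The integrals of $|\varphi_-|$ in $x$ alone and in $y$ alone are bounded by $C/r$ and have support in a fixed compact set. By \eqref{Afg} and dominated convergence, the remainder therefore contributes $o(\delta^\gamma)/r$, uniformly in $r$.

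By \eqref{Asa} and (K3), $\mathcal N\le Cr^{1/\gamma}$. Choose $\delta=Kr^{1/\gamma}$ with $K$ fixed. The total error in Lemma~\ref{lem:doub} is then at most $C/K+o(1)$ as $r\to0$. The other terms converge by the continuity of translations in $L^1_{\rm loc}$. Letting $r\to0$ and then $K\to\infty$ along sequences, we obtain for a.e.\ $t_0$
\[
E\int|u-v|(t_0)\psi\le E\int|u^0-v^0|\psi+E\int_0^{t_0}\!\!\int\sign(u-v)(f(u)-f(v))\cdot\nabla\psi ,
\]
where now $y=x$ and the integrals are in $(x,\lambda,\lambda')$. By cutoff and mollification we may take $\psi=\phi$. Gr\"onwall's inequality gives the stated estimate, with an integration in $(\lambda,\lambda')$ on the left. If $u^0=v^0$, then $u(t,x,\lambda)=v(t,x,\lambda')$ almost everywhere. Hence neither depends on its extra variable, and their common value is the unique entropy solution.
\end{proof}

\begin{remark}
Condition \eqref{Asa} was used only to get $\mathcal N\le Cr^{1/\gamma}$. For $\gamma=1$ this bound also holds for an additive noise whose coefficient is bounded and of locally bounded variation as a map from $\R^d$ into $L^2(Z)$. So the coefficient may have jumps.
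\end{remark}

\section{Appendix}\label{sec:app}

\subsection{A separately concave function}
Dissipation increases the two-point average of a separately concave function. A noise that is nearly the same at both points increases it if the function is convex in the diagonal direction. The next lemma combines these properties, up to a cutoff.

\begin{lemma}\label{lem:Phi}
Let $\nu>0$ be small, $0<3a\le R$, and $(R/a)^\nu\le2$. Let $\chi$ be smooth with $\one_{[-2,2]}\le\chi\le\one_{[-3,3]}$. Write $\chi_i=\chi(\xi_i/R)$ and $D=\nu^{-2}/(aR)$. There is a symmetric $\Phi\in C_c^\infty(\R^2)$ such that
\begin{itemize}
\item[(i)] $\frac12\chi_1\chi_2\le\Phi\le\frac32\chi_1\chi_2$ and $|\partial_1\Phi|\le CR^{-1}\sqrt{\chi_1}\,\chi_2$;
\item[(ii)] $|\partial_1^2\Phi|\le CD\chi_2$ and $|\partial_1\partial_2\Phi|\le CD\sqrt{\chi_1\chi_2}$;
\item[(iii)] $\partial_1^2\Phi\le CR^{-2}\one_{|\xi_1|\le3R}\,\chi_2$;
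\item[(iv)] for $|\vartheta|\le4\pi\nu^3$,
\[
\partial_1^2\Phi+\partial_2^2\Phi+2\cos\vartheta\,\partial_1\partial_2\Phi\ge\frac{c\nu^2}{aR}\one_{|\xi_1|,|\xi_2|\le6a}-\frac C{R^2}(\chi_1+\chi_2).
\]
\end{itemize}
The constants depend only on $\chi$.
\end{lemma}

\begin{proof}
By scaling, let $a=1$. For $0<\lambda\le1$ put
\[
s_\lambda=\big(1+(\xi_1-\xi_2)^2+\lambda^2(\xi_1+\xi_2)^2\big)^{1/2}.
\]
Fix $\lambda=\nu^2/16$ and define
\[
\Psi=s_1^{1+\nu}-\frac4\nu\,s_\lambda^{1+\nu},\qquad m=s_1^{\nu-1}.
\]
The Hessian of $V\mapsto(1+|V|^2)^{(1+\nu)/2}$ on $\R^2$ has eigenvalues between $\nu$ and $2$ times $(1+|V|^2)^{(\nu-1)/2}$. Also $m\le s_\lambda^{\nu-1}\le m/\lambda$. Consequently,
\begin{gather*}
\partial_i^2\Psi\le4m-\frac4\nu\,\nu m=0,\qquad |\nabla^2\Psi|\le C\nu^{-3}m,\\
(\partial_1+\partial_2)^2\Psi\ge4\nu m-\frac4\nu\,8\lambda^2\,\frac m\lambda=2\nu m .
\end{gather*}
For $|\vartheta|\le4\pi\nu^3$ and small $\nu$, it follows that
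\[
\partial_1^2\Psi+\partial_2^2\Psi+2\cos\vartheta\,\partial_1\partial_2\Psi\ge2\nu m-C\nu^3m\ge\nu m .
\]
We have $m\le1$ everywhere and $m\ge c$ on $[-6,6]^2$. On $[-3R,3R]^2$, the assumption $R^\nu\le2$ gives $|\Psi|\le C_1R/\nu$ and $|\nabla\Psi|\le C/\nu$. Set
\[
\Phi=\chi_1\chi_2\Big(1+\frac{\nu\Psi}{2C_1R}\Big).
\]
The last factor lies in $[\frac12,\frac32]$, its gradient is at most $C/R$, and its Hessian is at most $CD$. Since $\chi$ is smooth and nonnegative, $|\chi'|^2\le C\chi$. Properties (i)--(iv) now follow from the product rule.
\end{proof}

\subsection{Strong compactness}
We use the following case of a theorem of Panov \cite[Theorem~6]{Pa}.

\begin{theorem}\label{thm:panov}
Let $O\subset\R^k$ be open. Let $\mathbf f\in C^1(\R;\R^k)$ be such that $\lambda\cdot\mathbf f$ is not constant on any interval for $\lambda\ne0$. Suppose that $U_j$ is bounded in $L^\infty(O)$ and that, for some $q>1$ and all $a<b$, the sequence $\operatorname{div}\mathbf f(\max\{a,\min\{U_j,b\}\})$ is precompact in $W^{-1,q}_{\rm loc}(O)$. Then $U_j$ is precompact in $L^1_{\rm loc}(O)$.
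\end{theorem}

\begin{lemma}\label{lem:comp}
Let $O=(0,T)\times\T^2$. Let $f$ satisfy \eqref{Af}, and suppose that $\lambda\cdot f$ is not affine on any interval for $\lambda\ne0$. Let $U_j$ be bounded in $L^2(O)$. Suppose that $\partial_tS(U_j)+\nabla\cdot Q(U_j)$, where $Q'=S'f'$, is precompact in $W^{-1,6/5}(O)$ for a family of $S$ whose derivatives are dense in $L^1(\R)$. Then $U_j$ is precompact in $L^1(O)$.
\end{lemma}

\begin{proof}
Let $\mathbf f(\xi)=(\xi,f(\xi))$. If $S'\to\one_{(a,b)}$ in $L^1(\R)$, then $(S,Q)$ converges uniformly, up to constants, to $\mathbf f(\max\{a,\min\{\cdot,b\}\})$. Total boundedness of the divergences in $W^{-1,6/5}(O)$ is preserved under such a limit. So Theorem~\ref{thm:panov} applies to every truncation of $U_j$. The $L^2$ bound allows us to remove the truncation and to pass from $L^1_{\rm loc}(O)$ to $L^1(O)$.
\end{proof}

\end{document}
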